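\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Sol}{\mathcal S}
\newcommand{\C}{\mathcal C}
\newcommand{\de}{\,\mathrm d}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
\DeclareMathOperator{\diiv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Well-posedness of the entropy rate criterion for energy-variational solutions with applications to ideal fluids
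\footnotetext{\textit{Keywords:} entropy rate criterion, maximal dissipation, energy-variational solutions, Euler equations, contraction semigroup, conservation laws.}
\footnotetext{\textit{MSC 2020:} 35A02, 35D99, 35L65, 35Q31, 47H20, 76B03}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Dafermos' entropy rate criterion selects exactly one global energy-variational solution of the incompressible Euler equations. This holds in every dimension and for every initial velocity in $L^2$, provided that the initial energy defect is positive, however small. The selected solutions have bounded strain at positive times and obey a closed evolution equation. They form a semigroup that is nonexpansive in a hyperbolic metric, and they are the limits of the solutions selected by strongly discounted energy integrals. For vanishing initial defect, we show that uniqueness and continuous dependence both fail. The results follow from an abstract theory, which also gives well-posedness for ideal magnetohydrodynamics and existence for a class of multi-dimensional systems of conservation laws.
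\end{abstract}

\tableofcontents

\section{Introduction}

In 1973, Dafermos~\cite{Daf} proposed to single out the relevant solution of a conservation law by asking that, at each instant, its total mathematical entropy decreases at least as fast as that of any other solution with the same past. For the incompressible and the isentropic Euler equations, this entropy is the energy. The need for such a principle became evident when De Lellis and Sz\'ekelyhidi~\cite{DS} showed that energy inequalities do not imply uniqueness. Existence is much better understood. For the incompressible equations, one has the measure-valued solutions of DiPerna and Majda~\cite{DM} and the dissipative solutions of Lions~\cite{Lio}, and global admissible weak solutions are the subject of the recent preprint~\cite{Adm}.

We work with energy-variational solutions, for which Eiter, Lasarzik and \'Sliwi\'nski~\cite{ELS} developed a general theory of existence and selection. Let
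\begin{equation}\label{eq:general}
\partial_tU+A(U)=0,\qquad U(0)=U_0,
\end{equation}
be an evolution equation whose regular solutions conserve a convex energy $\E$. Given a regularity weight $\K$, an energy-variational solution is a pair $(U,E)$ with $E\ge\E(U)$ and
\begin{equation}\label{eq:envar.intro}
\big[E-\langle U,\Phi\rangle\big]\Big|_r^t+\int_r^t\langle U,\partial_t\Phi\rangle-\langle A(U),\Phi\rangle+\K(\Phi)\big[\E(U)-E\big]\de\tau\le0
\end{equation}
for all test functions $\Phi$. The data are the initial state $U_0$ and a bound $E_0\ge\E(U_0)$ for the total energy $E$. We call
\[
\sigma(t):=E_0-\E(U(t))
\]
the \emph{energy defect}. For the incompressible Euler equations, this concept is equivalent to those of dissipative weak and of measure-valued solutions~\cite{EL,ELW}. It describes weak limits of exact weak solutions~\cite{SW}, and $\sigma$ is the energy available to the unresolved scales.

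The known selection theorems for general data minimize integrals over time. This gives unique minimizers~\cite{Las22,Las24,ELS}, which in certain situations depend continuously on the data~\cite{Las22,Las24}, as well as measurable semiflows~\cite{BFH,FJL} and maximally turbulent solutions~\cite{KMW}. Such criteria look into the future, and their outcome depends on the functional. The authors of~\cite{ELS} point out that it is open which functional should be used, and they raise the question of a semiflow selection. Dafermos' criterion is local in time and contains no parameter, but in several space dimensions the results about it are mostly negative. Among weak solutions of the compressible Euler equations, it rejects certain classical shock solutions~\cite{CK,Mar} and many solutions produced by convex integration~\cite{Fei}; see also~\cite{CFKM}. It has been used to choose within explicit families of subsolutions for special data~\cite{Sze,GK}. We know of no earlier theorem that yields existence or uniqueness under this criterion for the multi-dimensional Euler equations with general data.

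Our main result is that the criterion, applied to the energy $\E(U)$ of the state, is well posed whenever $\sigma(0)>0$ and $\E$ is quadratic. Existence holds for uniformly convex energies as well (Theorem~\ref{thm:existence}). The selected solution satisfies the closed equation
\begin{equation}\label{eq:inclusion}
\partial_tU+A(U)+\big(E_0-\E(U)\big)\,\partial\K\big(\E'(U)\big)\ni0 .
\end{equation}
For $\E(U)=\frac12\|U\|^2$, no other solution satisfies the criterion, and for any two selected solutions the quantity
\begin{equation}\label{eq:delta}
\delta:=\frac{\|U_1-U_2\|^2+4(\sqrt{\sigma_1}-\sqrt{\sigma_2})^2}{\sqrt{\sigma_1\sigma_2}}
\end{equation}
is nonincreasing in time (Theorem~\ref{thm:uniqueness}). The hyperbolic distance of the points $(U_i,2\sqrt{\sigma_i})$ in the Poincar\'e half-space over the state space equals $\operatorname{arcosh}(1+\delta/8)$. Hence the criterion generates a nonexpansive semigroup on this half-space. In particular, the dependence on the data is locally Lipschitz in the energy norm, uniformly for all times.

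A second result links the two kinds of criteria. The minimizer of $\int_0^\infty e^{-\lambda t}\E(U)\de t$ converges to the solution selected by the entropy rate criterion as $\lambda\to\infty$ (Theorem~\ref{thm:discount}). Moreover, as $\sigma(0)\to0$, the selected solutions converge to the strong solution of~\eqref{eq:general} for as long as it exists (Proposition~\ref{prop:vanishing}).

The proofs rest on one observation. Along any solution, $\log\sigma$ grows at most at the rate $\K(\E'(U))$, and the criterion forces equality. Since $\sigma\le E_0$, this rate is then integrable in time. It is also the rate at which two solutions can separate, so the growth of the defect compensates for the instability of the equation. To carry this out, we borrow the upper-gradient argument from De Giorgi's theory of curves of maximal slope~\cite{AGS} and standard tools for subdifferential flows~\cite{Bre}. The use of a value function in Theorem~\ref{thm:discount} is modeled on~\cite{RSSS}. For fluids, \eqref{eq:inclusion} resembles Ladyzhenskaya's models with nonlinear viscosity~\cite{Lad}, but here the additional stress is a consequence of the criterion.

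Our principal example is the incompressible Euler system with the sharp regularity weight of~\cite{EL}. There we also show that the condition $\sigma(0)>0$ cannot be removed (Theorem~\ref{thm:sharp}). At vanishing defect, the criterion admits a continuum of solutions for some data, and no selection that obeys it is continuous. We do not know whether it admits at least one solution for all data with vanishing defect. Further examples are ideal magnetohydrodynamics and systems of conservation laws with a uniformly convex entropy. Our assumptions do not cover compressible gas dynamics or the two examples of~\cite{ELS}, and uniqueness for non-quadratic energies remains open.

\paragraph{Outline}
Section~\ref{sec:abstract} contains the abstract theory. We apply it to the Euler equations in Section~\ref{sec:euler}, where we also give the counterexamples, and to the other systems in Section~\ref{sec:further}.

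\paragraph{Notation}
We write $\langle\cdot,\cdot\rangle$ for the inner product of a Hilbert space $\HH$ and for the action of linear functionals, and $\|\cdot\|$ for the norm. Weakly continuous functions form the space $\C_w([0,\infty);\HH)$. The gradient, the subdifferential and the conjugate of a convex functional $\mathcal F$ on $\HH$ are $\mathcal F'$, $\partial\mathcal F$ and $\mathcal F^*$. For a square matrix $M$, the symbols $M_\sym$, $M_\skw$ and $M_{\sym,-}$ stand for its symmetric part, its skew-symmetric part, and the negative semi-definite part of $M_\sym$. All $L^\infty$-norms of matrix fields refer to the spectral norm.

\section{The entropy rate criterion in an abstract setting}\label{sec:abstract}

After fixing the assumptions and the definitions, we derive an upper bound for the dissipation rate of any solution. The main results follow in Subsections~\ref{subsec:existence}--\ref{subsec:discount}.

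\subsection{Assumptions}

Let $\HH$ be a separable real Hilbert space and $\Y\subset\HH$ a dense linear subspace. Throughout this section we assume the following, with constants $\alpha,\beta,c_0>0$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The energy $\E\colon\HH\to[0,\infty)$ is differentiable, and for all $U,V\in\HH$,
\[
\langle\E'(U)-\E'(V),U-V\rangle\ge\alpha\|U-V\|^2,\qquad\|\E'(U)-\E'(V)\|\le\beta\|U-V\|.
\]
\item\label{A2} The regularity weight $\K\colon\Y\to[0,\infty)$ is convex and positively homogeneous of degree one, and $\K(-\Phi)\le c_0\K(\Phi)$. The sets $\{\Phi\in\Y\mid\K(\Phi)\le R,\ \|\Phi\|\le R'\}$ are compact in $\HH$.
\item\label{A3} For each $U\in\HH$, $A(U)$ is a linear functional on $\Y$ with $|\langle A(U),\Phi\rangle|\le c_0(1+\|U\|^2)\K(\Phi)$. For each $\Phi\in\Y$, the mapping
\[
U\mapsto-\langle A(U),\Phi\rangle+\K(\Phi)\E(U)
\]
is convex.
\item\label{A4} If $\E'(U)\in\Y$, then $A(U)$ is represented by an element of $\HH$, and
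\[
\langle A(U),\E'(U)\rangle=0,\qquad\|A(U)\|\le c_0(1+\|U\|)\,\K(\E'(U)).
\]
\end{enumerate}

The convexity in~\ref{A3} and the identity in~\ref{A4} are the structural hypotheses of~\cite{ELS} for a conservative system. The main additional requirements are the uniform convexity of $\E$ and that $\K$ controls all components of the test function.

By~\ref{A1}, the map $\E'$ is a bi-Lipschitz bijection of $\HH$, and $\E^*$ is uniformly convex with gradient $(\E')^{-1}$. Moreover,
\begin{equation}\label{eq:convex}
\E(V)-\E(U)-\langle\E'(U),V-U\rangle\ge\tfrac\alpha2\|V-U\|^2 .
\end{equation}
Thus the sublevel sets of $\E$ are bounded, and weak convergence together with convergence of the energies implies strong convergence. The mapping in~\ref{A3} is convex and locally bounded, hence continuous and weakly lower semicontinuous. In particular, $U\mapsto\langle A(U),\Phi\rangle$ is continuous.

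We set $\K=\infty$ on $\HH\setminus\Y$. Then $\K$ is convex and lower semicontinuous on $\HH$. By homogeneity, every $\xi\in\partial\K(\Phi)$ satisfies
\begin{equation}\label{eq:subdiff}
\langle\xi,\Phi\rangle=\K(\Phi),\qquad\langle\xi,\Psi\rangle\le\K(\Psi)\quad\text{for all }\Psi\in\Y .
\end{equation}
We abbreviate
\[
k(U):=\K(\E'(U))\in[0,\infty].
\]
By~\ref{A1} and~\ref{A2}, the sets $\{k(U)\le R,\ \|U\|\le R'\}$ are compact. Therefore $k$ is sequentially weakly lower semicontinuous.

\subsection{Definition of rate-admissible solutions}

Since $\K$ is homogeneous, the inequality~\eqref{eq:envar.intro} splits into two parts. The choice $\Phi=0$ shows that $E$ is nonincreasing. Replacing $\Phi$ by $a\Phi$, dividing by $a$ and letting $a\to\infty$ gives~\eqref{eq:envar.intro} without the term $E|_r^t$, and this inequality persists if $E$ is increased. Hence $U$ is the state of an energy-variational solution with $E(0+)\le E_0$ if and only if $(U,E_0)$ is such a solution. It also suffices to use test functions that are constant in time, since the others are recovered by piecewise constant approximation. This leads to the following definition.

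\begin{definition}\label{def:sol}
Let $U_0\in\HH$ and $E_0\ge\E(U_0)$. The set $\Sol(U_0,E_0)$ of \emph{energy-variational solutions} consists of all $U\in\C_w([0,\infty);\HH)$ such that $U(0)=U_0$, the defect $\sigma=E_0-\E(U)$ is nonnegative, and
\begin{equation}\label{eq:envar}
\langle U(r)-U(t),\Phi\rangle\le\int_r^t\langle A(U),\Phi\rangle+\K(\Phi)\,\sigma\de\tau
\end{equation}
for all $0\le r<t$ and $\Phi\in\Y$.
\end{definition}

Both $\sigma$ and the integrand in~\eqref{eq:envar} are bounded and upper semicontinuous in time. On an interval where $\sigma=0$, the choices $\pm\Phi$ show that $U$ is a weak solution of~\eqref{eq:general}.

\begin{definition}\label{def:rate}
A solution $U\in\Sol(U_0,E_0)$ satisfies the \emph{entropy rate criterion} at time $t\ge0$ if there is no $V\in\Sol(U_0,E_0)$ with $V=U$ on $[0,t]$ and
\[
\limsup_{h\searrow0}\frac{\E(V(t+h))-\E(V(t))}{h}<\liminf_{h\searrow0}\frac{\E(U(t+h))-\E(U(t))}{h}.
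\]
It is \emph{rate-admissible} if it satisfies the criterion at every $t\ge0$.
\end{definition}

\begin{remark}
One-sided derivatives of the energy need not exist, and Definition~\ref{def:rate} is the weakest way to read Dafermos' condition in terms of Dini derivatives. We prove uniqueness under this reading and existence under the strongest one. The criterion is the instantaneous counterpart of minimizing the time integral of $\E(U)$ or of $\E(U)-E$, two of the choices suggested in~\cite{ELS}. It differs from criteria that minimize the auxiliary variable $E$.
\end{remark}

\subsection{General properties of energy-variational solutions}

The first proposition collects counterparts of results from~\cite[Sec.~2.3]{ELS}.

\begin{proposition}\label{prop:set}
The solution sets have the following properties.
\begin{enumerate}[label=(\roman*)]
\item There is a constant $C$, depending only on an upper bound for $E_0$, such that all $U\in\Sol(U_0,E_0)$ satisfy
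\begin{equation}\label{eq:weakLip}
|\langle U(t)-U(r),\Phi\rangle|\le C\,\K(\Phi)\,|t-r|\qquad\text{for all }r,t\ge0,\ \Phi\in\Y .
\end{equation}
\item The set $\Sol(U_0,E_0)$ is convex. If $U\in\Sol(U_0,E_0)$ is continued after time $t$ by an element of $\Sol(U(t),E_0)$, the result belongs to $\Sol(U_0,E_0)$.
\item If $U^n\in\Sol(U_0^n,E_0^n)$ with $U_0^n\rightharpoonup U_0$ and $E_0^n\to E_0$, then a subsequence satisfies $U^n(t)\rightharpoonup U(t)$ for all $t\ge0$, where $U\in\Sol(U_0,E_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), use~\eqref{eq:envar} with $\pm\Phi$ and the bounds in~\ref{A2} and~\ref{A3}. Assertion (ii) holds because the integrand in~\eqref{eq:envar} is concave in $U$ and the inequality is additive in time. In (iii), the subsequence is provided by~\eqref{eq:weakLip}, the density of $\Y$ and the Arzel\`a--Ascoli theorem. The integrand in~\eqref{eq:envar} is bounded and weakly upper semicontinuous, so Fatou's lemma allows us to pass to the limit.
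\end{proof}

Next we bound the rate at which a solution can dissipate energy.

\begin{proposition}[Maximal rate]\label{prop:rate}
Let $U\in\Sol(U_0,E_0)$.
\begin{enumerate}[label=(\roman*)]
\item If $k(U(t))<\infty$, then
\[
\limsup_{h\searrow0}\frac{\sigma(t+h)-\sigma(t)}h\le k(U(t))\,\sigma(t).
\]
\item If $k(U)\in L^1(0,T)$, then $\sigma$ is absolutely continuous on $[0,T]$, $U\in\C([0,T];\HH)$, and $\sigma'\le k(U)\sigma$ a.e. In particular,
\[
\sigma(t)\le\sigma(0)\exp\Big(\int_0^tk(U)\de\tau\Big)\qquad\text{for all }t\in[0,T].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let $\Phi=\E'(U(t))\in\Y$. By convexity and~\eqref{eq:envar},
\[
\sigma(t+h)-\sigma(t)\le\langle U(t)-U(t+h),\Phi\rangle\le\int_t^{t+h}\langle A(U),\Phi\rangle+\K(\Phi)\sigma\de\tau .
\]
The integrand is upper semicontinuous, and by~\ref{A4} its value at $\tau=t$ is $k(U(t))\sigma(t)$. This proves (i).

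For (ii), write $k(t)=k(U(t))$. Convexity and~\eqref{eq:weakLip} with $\Phi=\E'(U(r))$ give
\begin{equation}\label{eq:slope}
\sigma(t)-\sigma(r)\le C\,k(r)\,|t-r|
\end{equation}
for all $t\ge0$ and all $r$ with $k(r)<\infty$. Hence $|\sigma(t+h)-\sigma(t)|\le Ch\,(k(t)+k(t+h))$ for $h>0$, and the distributional derivative of $\sigma$ is a function bounded by $2Ck\in L^1(0,T)$. So $\sigma$ agrees a.e.\ with an absolutely continuous function $\tilde\sigma$.

Fix $t\in[0,T]$. Since $r\mapsto|t-r|^{-1}$ is not integrable near $t$, there are $r_n\to t$ in $[0,T]$ with $\sigma(r_n)=\tilde\sigma(r_n)$ and $k(r_n)|t-r_n|\to0$. Then~\eqref{eq:slope} yields $\sigma(t)\le\tilde\sigma(t)$, and upper semicontinuity yields the reverse inequality. Thus $\sigma=\tilde\sigma$ on $[0,T]$. The strong continuity of $U$ follows from~\eqref{eq:convex}, and the remaining assertions follow from (i).
\end{proof}

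\subsection{Existence of rate-admissible solutions}\label{subsec:existence}

Our first main result states that a single solution attains the maximal rate at all times.

\begin{theorem}[Existence]\label{thm:existence}
Let $U_0\in\HH$ and $\sigma_0:=E_0-\E(U_0)>0$. Then there exists
\[
U\in\Sol(U_0,E_0)\cap\C([0,\infty);\HH)\cap W^{1,2}_{\mathrm{loc}}((0,\infty);\HH)
\]
that solves~\eqref{eq:inclusion} for a.e.\ $t>0$. It satisfies $k(U(t))\le C(E_0,\sigma_0)/t$ and
\begin{equation}\label{eq:identity}
\sigma(t)=\sigma_0\exp\Big(\int_0^tk(U)\de\tau\Big)\qquad\text{for all }t\ge0 .
\end{equation}
At every $t\ge0$, the right derivative of $\E(U)$ exists and equals $-k(U(t))\sigma(t)\in[-\infty,0]$, and
\begin{equation}\label{eq:strongrate}
\frac{\mathrm d^+}{\mathrm dt}\E(U(t))\le\liminf_{h\searrow0}\frac{\E(V(t+h))-\E(V(t))}h
\end{equation}
for all $V\in\Sol(U_0,E_0)$ with $V(t)=U(t)$. In particular, $U$ is rate-admissible.
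\end{theorem}

We first solve~\eqref{eq:inclusion} for regular data and short times. Both restrictions are then removed by \textit{a priori} estimates. By a \emph{regular solution} on $[a,b]$ we mean a function $U\in W^{1,2}(a,b;\HH)$ such that $k(U)$ is bounded, $\sigma>0$ on $[a,b]$, and
\begin{equation}\label{eq:regular}
\partial_tU+A(U)+\sigma\xi=0,\qquad\xi\in\partial\K(\E'(U))\qquad\text{a.e.\ in }(a,b).
\end{equation}
By~\ref{A4}, this implies $\xi\in L^2(a,b;\HH)$.

\subsubsection{Construction of local solutions}

\begin{lemma}\label{lem:local}
Let $k(U_0)<\infty$ and $\sigma_0>0$. There is a regular solution on $[0,T]$ with $U(0)=U_0$, where $T>0$ depends only on $E_0$, a lower bound for $\sigma_0$ and an upper bound for $k(U_0)$.
\end{lemma}

\begin{proof}
Let $\tau=T/N$ with $N\in\mathbb N$, and let $U^0=U_0$. We write $\Phi^n=\E'(U^n)$, $k^n=\K(\Phi^n)$ and $\sigma^n=E_0-\E(U^n)$. As long as
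\begin{equation}\label{eq:induction}
k^n\le k^0+1,\qquad\sigma^n\ge\sigma_0/2,
\end{equation}
we define $\Phi^{n+1}$ as the minimizer of the uniformly convex, lower semicontinuous functional
\[
\Phi\mapsto\E^*(\Phi)+\tau\sigma^n\K(\Phi)-\langle U^n-\tau A(U^n),\Phi\rangle .
\]
Then $U^{n+1}=(\E')^{-1}(\Phi^{n+1})$ satisfies
\begin{equation}\label{eq:scheme}
\frac{U^{n+1}-U^n}\tau+A(U^n)+\sigma^n\xi^{n+1}=0,\qquad\xi^{n+1}\in\partial\K(\Phi^{n+1}).
\end{equation}
We test~\eqref{eq:scheme} with $\Phi^{n+1}-\Phi^n$ and use $\langle\xi^{n+1},\Phi^{n+1}-\Phi^n\rangle\ge k^{n+1}-k^n$. By~\ref{A1}, \ref{A4} and Young's inequality,
\[
\frac\alpha{2\tau}\|U^{n+1}-U^n\|^2+\sigma^n(k^{n+1}-k^n)\le C(E_0)\,\tau\,(k^n)^2 .
\]
Suppose that~\eqref{eq:induction} holds for all $n<m$, where $m\le N$. Dividing by $\sigma^n\in[\sigma_0/2,E_0]$ and summing, we obtain
\[
k^m+\frac\alpha{2E_0}\sum_{n<m}\frac{\|U^{n+1}-U^n\|^2}\tau\le k^0+\frac{2C(E_0)}{\sigma_0}\,T\,(k^0+1)^2\le k^0+1
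\]
if $T$ is small. Hence $\|U^m-U_0\|^2\le2E_0T(k^0+1)/\alpha$, which implies $\sigma^m\ge\sigma_0/2$ if $T$ is small. By induction, \eqref{eq:induction} holds for all $n\le N$.

The piecewise affine interpolants are therefore bounded in $W^{1,2}(0,T;\HH)$, and all $U^n$ lie in a fixed compact set. Along a subsequence $N\to\infty$, the affine and the piecewise constant interpolants converge uniformly to some $U\in W^{1,2}(0,T;\HH)$ with $k(U)\le k^0+1$ and $\sigma\ge\sigma_0/2$. The interpolants of $A(U^n)$ are bounded in $\HH$ and converge pointwise when tested with elements of $\Y$. Thus they converge weakly to $A(U)$ in $L^2(0,T;\HH)$. By~\eqref{eq:scheme}, the interpolants of $\xi^{n+1}$ converge weakly in this space to some $\xi$, while those of $\Phi^{n+1}$ converge strongly to $\E'(U)$. The strong-weak closedness of maximal monotone graphs~\cite[Prop.~2.5]{Bre} gives $\xi\in\partial\K(\E'(U))$ a.e., and~\eqref{eq:regular} follows.
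\end{proof}

\subsubsection{A priori estimates and general data}

\begin{lemma}\label{lem:apriori}
Let $U$ be a regular solution on $[a,b]$ with $\sigma(a)\ge\underline\sigma>0$. Then~\eqref{eq:envar} holds on $[a,b]$, the function $k(U)$ is continuous, and $\sigma'=k(U)\sigma$. Moreover, with $C=C(E_0,\underline\sigma)$,
\begin{equation}\label{eq:apriori}
\int_a^bk(U)\de\tau\le C,\qquad k(U(t))+\int_t^b\|\partial_tU\|^2\de\tau\le C\min\Big\{k(U(a)),\frac1{t-a}\Big\}
\end{equation}
for all $t\in(a,b]$.
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:envar} follows from~\eqref{eq:regular} and~\eqref{eq:subdiff}. Let $\Phi=\E'(U)\in W^{1,2}(a,b;\HH)$ and $k=\K(\Phi)$. Testing~\eqref{eq:regular} with $\Phi$ gives $\sigma'=k\sigma$. Hence $\sigma\ge\underline\sigma$ and
\[
\int_a^bk\de\tau\le\Lambda:=\log(E_0/\underline\sigma).
\]
Since $\Phi\in W^{1,2}(a,b;\HH)$ and $\xi\in L^2(a,b;\HH)$, the chain rule~\cite[Lemme~3.3]{Bre} shows that $k$ is absolutely continuous on $[a,b]$ with $k'=\langle\xi,\partial_t\Phi\rangle$. By~\ref{A1}, we have $\langle\partial_tU,\partial_t\Phi\rangle\ge\alpha\|\partial_tU\|^2$ and $\|\partial_t\Phi\|\le\beta\|\partial_tU\|$. Testing~\eqref{eq:regular} with $\partial_t\Phi/\sigma$ therefore yields
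\begin{equation}\label{eq:kprime}
k'+\frac\alpha{2E_0}\|\partial_tU\|^2\le Lk^2,\qquad L=L(E_0,\underline\sigma).
\end{equation}
Gronwall's inequality with the coefficient $Lk$ gives $k(t)\le e^{L\Lambda}k(r)$ for $a\le r\le t$. Taking $r=a$, or averaging over $r\in(a,t)$, proves the bound on $k(t)$. Finally, we integrate~\eqref{eq:kprime} over $(t,b)$ and use $\int_t^bk^2\de\tau\le\Lambda e^{L\Lambda}k(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Suppose first that $k(U_0)<\infty$. By Lemma~\ref{lem:apriori}, we can apply Lemma~\ref{lem:local} repeatedly with a uniform existence time. This gives a solution that is regular on every interval $[0,T]$.

If $k(U_0)=\infty$, we use the density of $\Y$ to choose $U_0^j\to U_0$ with $k(U_0^j)<\infty$ and $E_0-\E(U_0^j)\ge\sigma_0/2$. The associated solutions $U^j$ satisfy~\eqref{eq:apriori} with $a=0$ and a uniform constant. By Proposition~\ref{prop:set}, a subsequence converges weakly at every time to some $U\in\Sol(U_0,E_0)$. On each compact subinterval of $(0,\infty)$, the $U^j$ are bounded in $W^{1,2}$ and $k(U^j)$ is bounded. The limit passage from the proof of Lemma~\ref{lem:local} shows that $U$ is a regular solution there. Fatou's lemma gives $k(U)\in L^1(0,\infty)$, so $U$ and $\sigma$ are continuous at $t=0$ by Proposition~\ref{prop:rate}(ii).

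In both cases, \eqref{eq:identity} holds and $k(U)$ is continuous on $(0,\infty)$. Moreover, $k(U(t))\to k(U_0)$ as $t\searrow0$; in the second case this is due to lower semicontinuity. Hence $\sigma$ has the right derivative $k(U(t))\sigma(t)$ at every $t\ge0$. Inequality~\eqref{eq:strongrate} is trivial if this value is infinite. Otherwise it follows from Proposition~\ref{prop:rate}(i), applied to $V$.
\end{proof}

\subsection{Uniqueness and stability}\label{subsec:uniqueness}

The solutions just constructed can serve as competitors. This forces every rate-admissible solution to have finite rate $k(U)$ at almost every time.

\begin{proposition}\label{prop:necessary}
Let $\sigma_0>0$, and let $U\in\Sol(U_0,E_0)$ be rate-admissible. Then $k(U)\in L^1(0,\infty)$, and~\eqref{eq:identity} holds.
\end{proposition}

\begin{proof}
Let $D^+$ denote the upper right Dini derivative. If $\sigma(t)>0$, we continue $U$ after time $t$ by the solution from Theorem~\ref{thm:existence} with data $(U(t),E_0)$. The criterion then gives
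\begin{equation}\label{eq:dini}
D^+\sigma(t)\ge k(U(t))\,\sigma(t)\ge0 .
\end{equation}
If $\sigma(t)=0$, then $D^+\sigma(t)\ge0$ because $\sigma\ge0$.

We claim that $\sigma$ is nondecreasing. Otherwise there are $\varepsilon>0$ and $a<b$ such that $g(t)=\sigma(t)+\varepsilon t$ satisfies $g(b)<g(a)$. By upper semicontinuity, there is a largest $t\in[a,b]$ with $g(t)\ge g(a)$. Then $t<b$ and $D^+g(t)\le0$, which contradicts $D^+g\ge\varepsilon$.

Hence $\sigma\ge\sigma_0$, and $\sigma$ is differentiable a.e.\ with $\int_0^\infty\sigma'\de t\le E_0$. Now~\eqref{eq:dini} shows that $\sigma'\ge k(U)\sigma$ a.e.\ and that $k(U)\in L^1(0,\infty)$. Proposition~\ref{prop:rate}(ii) provides absolute continuity and the reverse inequality.
\end{proof}

We come to the second main result.

\begin{theorem}[Well-posedness]\label{thm:uniqueness}
Let $\E(U)=\frac12\|U\|^2$.
\begin{enumerate}[label=(\roman*)]
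\item For all $U_0\in\HH$ and $E_0>\E(U_0)$, the set $\Sol(U_0,E_0)$ contains exactly one rate-admissible solution. It is the only element of this set that satisfies~\eqref{eq:identity}.
\item Let $U_i\in\Sol(U_{i,0},E_i)$, $i=1,2$, be rate-admissible with positive initial defects. Then the function $\delta$ from~\eqref{eq:delta} is nonincreasing. In particular,
\begin{equation}\label{eq:Lipschitz}
\sup_{t\ge0}\|U_1(t)-U_2(t)\|^2\le\sqrt{\frac{E_1E_2}{\sigma_1(0)\sigma_2(0)}}\Big(\|U_{1,0}-U_{2,0}\|^2+4\big(\sqrt{\sigma_1(0)}-\sqrt{\sigma_2(0)}\big)^2\Big).
\end{equation}
\item The maps $(U_0,2\sqrt{\sigma_0})\mapsto(U(t),2\sqrt{\sigma(t)})$ form a continuous semigroup on $\HH\times(0,\infty)$. They are nonexpansive for the hyperbolic metric $(\|\mathrm dU\|^2+\mathrm dz^2)/z^2$.
\end{enumerate}
\end{theorem}

The proof uses a relative energy inequality in which both solutions may carry a defect.

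\begin{lemma}\label{lem:relative}
Let $\E(U)=\frac12\|U\|^2$, and let $U_i\in\Sol(U_{i,0},E_i)$ with $k_i:=\K(U_i)\in L^1(0,T)$ for $i=1,2$. Then $Z=\frac12\|U_1-U_2\|^2$ is absolutely continuous on $[0,T]$, and
\begin{equation}\label{eq:relative}
(Z+\sigma_1+\sigma_2)'\le\min\{k_1,k_2\}\,Z+k_2\sigma_1+k_1\sigma_2\qquad\text{a.e.\ in }(0,T).
\end{equation}
\end{lemma}

\begin{proof}
We first show that for all $V,W\in\Y$,
\begin{equation}\label{eq:onesided}
\langle A(V),W\rangle+\langle A(W),V\rangle\le\tfrac12\K(V)\|V-W\|^2 .
\end{equation}
The function $g(X)=-\langle A(X),V\rangle+\frac12\K(V)\|X-V\|^2$ is convex by~\ref{A3}, and $g(V)=0$. Let $V_\theta=V+\theta(W-V)\in\Y$ for $\theta\in(0,1)$. Since $\langle A(V_\theta),V_\theta\rangle=0$, we have
\[
g(W)\ge\frac{g(V_\theta)}\theta\ge-\frac1\theta\langle A(V_\theta),V\rangle=\langle A(V_\theta),W-V\rangle .
\]
The right-hand side tends to $\langle A(V),W\rangle$ as $\theta\to0$, which proves~\eqref{eq:onesided}.

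By Proposition~\ref{prop:rate}(ii), the $U_i$ are continuous in $\HH$ and the $\sigma_i$ are absolutely continuous. By~\ref{A4}, we have $A(U_i)\in L^1(0,T;\HH)$. Set $G=\langle U_1,U_2\rangle$, so that $Z+\sigma_1+\sigma_2=E_1+E_2-G$. For $h>0$ and a.e.\ $t$, the elements $U_2(t)$ and $U_1(t+h)$ belong to $\Y$. Using them as test functions in~\eqref{eq:envar}, we obtain
\begin{align*}
G(t)-G(t+h)&=\langle U_1(t)-U_1(t+h),U_2(t)\rangle+\langle U_2(t)-U_2(t+h),U_1(t+h)\rangle\\
&\le\int_t^{t+h}\langle A(U_1(\tau)),U_2(t)\rangle+k_2(t)\sigma_1(\tau)\de\tau\\
&\quad+\int_t^{t+h}\langle A(U_2(\tau)),U_1(t+h)\rangle+k_1(t+h)\sigma_2(\tau)\de\tau .
\end{align*}
The first line and~\eqref{eq:weakLip} give $|G(t+h)-G(t)|\le Ch\,(k_2(t)+k_1(t+h))$. Hence the continuous function $G$ is absolutely continuous. After division by $h$, all terms converge in $L^1_{\mathrm{loc}}(0,T)$ as $h\to0$, and we find
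\[
-G'\le\langle A(U_1),U_2\rangle+\langle A(U_2),U_1\rangle+k_2\sigma_1+k_1\sigma_2 .
\]
The claim follows from~\eqref{eq:onesided}, whose left-hand side is symmetric in $V$ and $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
Let $U_1$ and $U_2$ be energy-variational solutions with positive initial defects that satisfy~\eqref{eq:identity}. Then $k_i\in L^1(0,\infty)$ and $\sigma_i'=k_i\sigma_i$, so that~\eqref{eq:relative} becomes
\[
Z'\le\min\{k_1,k_2\}\,Z-(k_1-k_2)(\sigma_1-\sigma_2).
\]
Since $\delta+8=(2Z+4\sigma_1+4\sigma_2)/\sqrt{\sigma_1\sigma_2}$, we conclude that
\begin{align*}
\sqrt{\sigma_1\sigma_2}\;\delta'&=2Z'+4(k_1\sigma_1+k_2\sigma_2)-(k_1+k_2)(Z+2\sigma_1+2\sigma_2)\\
&=2Z'-(k_1+k_2)Z+2(k_1-k_2)(\sigma_1-\sigma_2)\\
&\le-|k_1-k_2|\,Z\le0 .
\end{align*}
Thus $\delta$ is nonincreasing. For equal data we have $\delta(0)=0$, and hence $U_1=U_2$. Together with Theorem~\ref{thm:existence} and Proposition~\ref{prop:necessary}, this proves (i) and (ii), where~\eqref{eq:Lipschitz} uses $\sigma_i\le E_i$. Finally, the point $(U_0,2\sqrt{\sigma_0})$ determines $E_0$, and property~\eqref{eq:identity} is preserved under time shifts. So (iii) follows from (i) and (ii).
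\end{proof}

\subsection{Relation to integral criteria}\label{subsec:discount}

Exponentially weighted functionals underlie the semiflow selections in~\cite{BFH,FJL}. They lead to the entropy rate criterion as their time horizon shrinks.

\begin{theorem}\label{thm:discount}
Let $\sigma_0>0$. For each $\lambda>0$, the functional
\[
\mathcal I_\lambda(U)=\int_0^\infty e^{-\lambda t}\E(U(t))\de t
\]
has a unique minimizer $U_\lambda$ in $\Sol(U_0,E_0)$. Every sequence $\lambda\to\infty$ has a subsequence along which $U_\lambda$ converges, weakly at every time and strongly in $L^2_{\mathrm{loc}}([0,\infty);\HH)$, to some $U\in\Sol(U_0,E_0)$ satisfying~\eqref{eq:identity}. If $\E(U)=\frac12\|U\|^2$, the whole family converges to the rate-admissible solution.
\end{theorem}

\begin{proof}
Existence and uniqueness of $U_\lambda$ follow from Theorem~\ref{thm:existence}, Proposition~\ref{prop:set} and strict convexity. Let $\sigma_\lambda$ be its defect, and define
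\[
w_\lambda(t)=\int_0^\infty\lambda e^{-\lambda h}\sigma_\lambda(t+h)\de h\in[0,E_0].
\]
This function is Lipschitz continuous with $w_\lambda'=\lambda(w_\lambda-\sigma_\lambda)$ a.e.

If $\sigma_\lambda(t)>0$, let $V_{\lambda,t}$ be a solution from Theorem~\ref{thm:existence} with data $(U_\lambda(t),E_0)$. Its defect at time $h$ is at least $\sigma_\lambda(t)\big(1+\int_0^hk(V_{\lambda,t})\de\tau\big)$. Continuing $U_\lambda$ after time $t$ by $V_{\lambda,t}$ cannot decrease $\mathcal I_\lambda$. By Fubini's theorem, this gives
\begin{equation}\label{eq:bellman}
\lambda\big(w_\lambda(t)-\sigma_\lambda(t)\big)\ge\sigma_\lambda(t)\int_0^\infty e^{-\theta}\,k\big(V_{\lambda,t}(\theta/\lambda)\big)\de\theta .
\end{equation}
Hence $w_\lambda\ge\sigma_\lambda$ everywhere. It follows that $w_\lambda$ is nondecreasing, that $w_\lambda\ge\sigma_0$, and that $\|w_\lambda-\sigma_\lambda\|_{L^1(0,\infty)}\le E_0/\lambda$.

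By Proposition~\ref{prop:set} and Helly's theorem, we may assume that $U_\lambda(t)\rightharpoonup U(t)$ and $w_\lambda(t)\to w(t)\ge\sigma_0$ for all $t$, and that $\sigma_\lambda\to w$ a.e. The defect $\sigma$ of $U$ satisfies $\sigma\ge w$ a.e., since $\E$ is weakly lower semicontinuous. By~\eqref{eq:weakLip}, we have $V_{\lambda,t}(\theta/\lambda)\rightharpoonup U(t)$ for a.e.\ $t$ and all $\theta$. Therefore~\eqref{eq:bellman}, the lower semicontinuity of $k$ and Fatou's lemma show that $\liminf w_\lambda'\ge k(U)w$ a.e. A second use of Fatou's lemma gives
\[
w(t)\ge\sigma_0+\int_0^tk(U)\,w\de\tau .
\]
In particular, $k(U)\in L^1(0,\infty)$. Gronwall's argument and Proposition~\ref{prop:rate}(ii) now yield, for a.e.\ $t$,
\[
\sigma_0\exp\Big(\int_0^tk(U)\de\tau\Big)\le w(t)\le\sigma(t)\le\sigma_0\exp\Big(\int_0^tk(U)\de\tau\Big).
\]
Since $\sigma$ is continuous, \eqref{eq:identity} holds. Moreover, $\E(U_\lambda)\to\E(U)$ a.e., so $U_\lambda\to U$ strongly a.e., and in $L^2_{\mathrm{loc}}$ by dominated convergence. The last assertion follows from Theorem~\ref{thm:uniqueness}(i).
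\end{proof}

\subsection{The limit of vanishing defect}

By Theorem~\ref{thm:existence} and Proposition~\ref{prop:set}(iii), the set $\Sol(U_0,\E(U_0))$ is nonempty as well. We call $V\in W^{1,1}(0,T;\HH)$ a \emph{strong solution} if it solves~\eqref{eq:general} a.e.\ and $k(V)\in L^1(0,T)$. The selection is consistent with strong solutions, and it detects their lifespan.

\begin{proposition}\label{prop:vanishing}
Let $\E(U)=\frac12\|U\|^2$. For $\varepsilon>0$, let $U^\varepsilon\in\Sol(U_0,\E(U_0)+\varepsilon)$ be the rate-admissible solution, with defect $\sigma^\varepsilon$. A strong solution $V$ exists on $[0,T]$ if and only if $\liminf_{\varepsilon\to0}\sigma^\varepsilon(T)/\varepsilon<\infty$. In this case,
\[
\tfrac12\|U^\varepsilon(t)-V(t)\|^2+\sigma^\varepsilon(t)\le\varepsilon\exp\Big(\int_0^t\K(V)\de\tau\Big)\qquad\text{for all }t\in[0,T].
\]
\end{proposition}

\begin{proof}
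A strong solution conserves $\E$ by~\ref{A4}. It thus extends to an element of $\Sol(U_0,\E(U_0))$ whose defect vanishes on $[0,T]$, and the estimate follows from~\eqref{eq:relative} and Gronwall's inequality.

Conversely, suppose that $\int_0^Tk(U^\varepsilon)\de\tau=\log(\sigma^\varepsilon(T)/\varepsilon)$ is bounded along a sequence $\varepsilon\to0$. A weak limit $V\in\Sol(U_0,\E(U_0))$ then satisfies $k(V)\in L^1(0,T)$. By Proposition~\ref{prop:rate}(ii), its defect vanishes on $[0,T]$. Hence $\partial_tV=-A(V)\in L^1(0,T;\HH)$.
\end{proof}

\begin{remark}
Positive defects occur as soon as there is anything to select. Let $E_0=\E(U_0)$, and let $T_*$ be the infimum of the times at which some element of $\Sol(U_0,E_0)$ has positive defect. All solutions coincide on $[0,T_*)$, because the midpoint of two different states has positive defect by strict convexity. If $T_*<\infty$ and $\varepsilon>0$, some solution has positive defect at a time before $T_*+\varepsilon$. Continuing it by Theorem~\ref{thm:existence}, we obtain a solution that satisfies the criterion at all $t\notin[T_*,T_*+\varepsilon)$.
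\end{remark}

\section{The incompressible Euler equations}\label{sec:euler}

Let $d\ge2$, and let $\T^d=(\R/4\mathbb Z)^d$ carry the normalized Lebesgue measure. The value of the period only serves to shorten the formulas in Subsection~\ref{subsec:sharp}. We consider
\begin{equation}\label{eq:euler}
\partial_tv+\diiv(v\otimes v)+\nabla p=0,\qquad\diiv v=0\quad\text{in }\T^d\times(0,\infty),\qquad v(0)=v_0 .
\end{equation}

\subsection{Energy-variational framework}

Let $\HH=L^2_{\mathrm{div}}$ be the space of divergence-free fields in $L^2(\T^d;\R^d)$, and let $\E(v)=\frac12\|v\|^2$. On the space $\Y=\{\varphi\in\HH\mid(\nabla\varphi)_\sym\in L^\infty\}$ we define
\begin{equation}\label{eq:euler.AK}
\langle A(v),\varphi\rangle=-\int_{\T^d}v\otimes v:(\nabla\varphi)_\sym\de x,\qquad\K(\varphi)=2\|(\nabla\varphi)_{\sym,-}\|_{L^\infty}.
\end{equation}
Mollification does not increase $\K$, so~\eqref{eq:envar} holds for all $\varphi\in\Y$ once it holds for smooth ones. Hence $\Sol(v_0,E_0)$ consists of the velocities of the energy-variational solutions from~\cite{EL} with $E\le E_0$. As shown in~\cite{EL,ELW}, these are the fields that satisfy
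\[
\partial_tv+\diiv(v\otimes v+\mathfrak R)+\nabla p=0,\qquad\tfrac12\|v\|^2+\tfrac12\tr\mathfrak R(\T^d)\le E_0
\]
for some measure-valued, positive semi-definite Reynolds stress $\mathfrak R$.

\subsection{Well-posedness of the entropy rate criterion}

\begin{theorem}\label{thm:euler}
For every $v_0\in L^2_{\mathrm{div}}$ and every $E_0>\frac12\|v_0\|^2$, the Euler equations~\eqref{eq:euler} have exactly one rate-admissible solution $v\in\Sol(v_0,E_0)$. It belongs to $\C([0,\infty);L^2_{\mathrm{div}})$ and solves~\eqref{eq:inclusion}. For all $t>0$,
\[
\|(\nabla v(t))_\sym\|_{L^\infty}\le\frac Ct,\qquad2\int_0^t\|(\nabla v)_{\sym,-}\|_{L^\infty}\de\tau=\log\frac{2E_0-\|v(t)\|^2}{2E_0-\|v_0\|^2},
\]
where $C$ depends only on $d$, $E_0$ and the initial defect. All assertions of Theorem~\ref{thm:uniqueness}, Theorem~\ref{thm:discount} and Proposition~\ref{prop:vanishing} hold.
\end{theorem}

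\begin{proof}
We verify the assumptions, of which~\ref{A1} is trivial. For $\varphi\in\Y$, the matrix $(\nabla\varphi)_\sym$ is trace-free, so that
\[
\|(\nabla\varphi)_\sym\|_{L^\infty}\le\tfrac{d-1}2\K(\varphi).
\]
This gives the bounds in~\ref{A2} and~\ref{A3}. The identity $\|\nabla\varphi\|_{L^2}^2=2\|(\nabla\varphi)_\sym\|_{L^2}^2$ shows that the sets in~\ref{A2} are bounded in $H^1$. They are also closed, because the condition $(\nabla\varphi)_\sym\ge-\frac R2\mathbb I$ is preserved under weak limits. Hence they are compact in $\HH$. The mapping in~\ref{A3} is the nonnegative quadratic form
\[
v\mapsto\int_{\T^d}v\otimes v:\big((\nabla\varphi)_\sym+\tfrac12\K(\varphi)\mathbb I\big)\de x,
\]
which is convex.

Finally, let $v\in\Y$. Then $\diiv(v\otimes v)=2(\nabla v)_\sym v-\nabla\frac{|v|^2}2$, and therefore
\[
\langle A(v),\varphi\rangle=2\int_{\T^d}\varphi\cdot(\nabla v)_\sym v\de x
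\]
for smooth $\varphi\in\Y$, and for all $\varphi\in\Y$ by mollification. Thus $\|A(v)\|\le(d-1)\K(v)\|v\|$. For $\varphi=v$, comparison with~\eqref{eq:euler.AK} gives $\langle A(v),v\rangle=-2\langle A(v),v\rangle$. This proves~\ref{A4}.
\end{proof}

\begin{remark}
The theorem also shows how strong the criterion is. The mean value $\bar v$ of $v$ is conserved, and $\K(v)\ge c\|v-\bar v\|$ by Poincar\'e's inequality. Hence
\[
\frac{\mathrm d}{\mathrm dt}\frac12\|v-\bar v\|^2=-\sigma\K(v)\le-c\,\sigma_0\|v-\bar v\|,
\]
and the selected flow becomes uniform in finite time. Until then it is not a weak solution of~\eqref{eq:euler}. It is the mean flow that loses its energy to the unresolved scales at the largest possible rate, and we do not claim that it is a vanishing-viscosity limit.
\end{remark}

\subsection{Ill-posedness for vanishing defect}\label{subsec:sharp}

We show that the strict inequality $E_0>\frac12\|v_0\|^2$ is needed. Fix $a\in[0,1)$. For $\ell\in(0,1]$ and $y\in(0,1]$, set
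\[
f_0(y)=y^a,\qquad f_\ell(y)=\min\{y^a,\ell^{a-1}y\}.
\]
We extend these to odd, $4$-periodic functions with $f_\ell(2-y)=f_\ell(y)$, and we consider the shear flows $u_\ell=f_\ell(x_2)e_1$ for $\ell\in[0,1]$. All of them are stationary weak solutions, that is, $A(u_\ell)=0$. For $\ell>0$ we have
\[
\K(u_\ell)=\|f_\ell'\|_{L^\infty}=\ell^{a-1},\qquad\|u_\ell-u_0\|^2\le\ell^{2a+1}.
\]

\begin{theorem}\label{thm:sharp}
The following holds for data with $E_0=\E(v_0)$.
\begin{enumerate}[label=(\roman*)]
\item If $a\in(0,1)$, then $\Sol(u_0,\E(u_0))$ contains a continuum of rate-admissible solutions.
\item There is no map that assigns to each $v_0\in L^2_{\mathrm{div}}$ a rate-admissible solution $v\in\Sol(v_0,\E(v_0))$ in such a way that $v_0\mapsto v(t)$ is continuous from the strong to the weak topology for every $t$.
\end{enumerate}
\end{theorem}

The proof uses an explicit mixing layer. For the vortex sheet, $a=0$, its profile appears in the work of Sz\'ekelyhidi~\cite{Sze}.

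\begin{lemma}\label{lem:layer}
Let $t_1=\frac{2a+1}{1-a}$ and $\ell(t)=(t/t_1)^{1/(1-a)}$. There is $V\in\Sol(u_0,\E(u_0))$ with $V(t)=u_{\ell(t)}$ for $t\in[0,t_1]$ that satisfies the entropy rate criterion at all $t>0$. On $[0,t_1]$, its defect is $\ell(t)^{2a+1}/(3t_1)$.
\end{lemma}

\begin{proof}
We have $\ell'=\ell^a/(2a+1)$ and
\[
\sigma=\E(u_0)-\E(u_\ell)=\frac12\int_0^\ell y^{2a}-\ell^{2a-2}y^2\de y=\frac{\ell^{2a+1}}{3t_1}.
\]
Hence $\sigma'=\ell^{a-1}\sigma=\K(V)\sigma$ on $(0,t_1)$. For $|y|\le1$ define
\[
\mu(t,y)=\frac{\ell^{2a-2}}{2t_1}\max\{\ell^2-y^2,0\},
\]
and extend $\mu$ to a $4$-periodic function with $\mu(t,2-y)=-\mu(t,y)$. Direct computation gives $\partial_tf_{\ell(t)}=\partial_y\mu$ and $\int_{\T^d}|\mu(t,x_2)|\de x=\sigma$.

Let $\zeta=e_1-\operatorname{sign}(\mu)e_2$, and let $\varphi\in\Y$. Since $\mu$ depends only on $t$ and $x_2$, and $\diiv\varphi=0$, the integrals of $\mu\,\partial_1\varphi_2$, $|\mu|\partial_1\varphi_1$ and $|\mu|\partial_2\varphi_2$ vanish. Using $|\zeta|^2\le2$, we obtain
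\[
-\langle\partial_tV,\varphi\rangle=\int_{\T^d}\mu\,\partial_2\varphi_1\de x=-\int_{\T^d}|\mu|\,\zeta\cdot(\nabla\varphi)_\sym\zeta\de x\le\K(\varphi)\,\sigma .
\]
Thus~\eqref{eq:envar} holds on $[0,t_1]$. We continue $V$ after $t_1$ by Theorem~\ref{thm:existence}. At every $t>0$, the right derivative of $\sigma$ equals $\K(V(t))\sigma(t)$, and the criterion follows from Proposition~\ref{prop:rate}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\ell>0$ and $w\in\HH$. Since $w$ is divergence-free, $\int_{\T^d}w_2f_\ell f_\ell'\de x=0$, and hence
\[
\langle A(w),u_\ell\rangle=-\int_{\T^d}(w_1-f_\ell)\,w_2\,f_\ell'\de x\le\tfrac12\ell^{a-1}\|w-u_\ell\|^2 .
\]
Let $W\in\Sol(W_0,\E(W_0))$ have the defect $\sigma_W$. Then $\sigma_W+\frac12\|W-u_\ell\|^2$ differs from $-\langle W,u_\ell\rangle$ by a constant. Testing~\eqref{eq:envar} with $u_\ell$ and using Gronwall's inequality, we obtain
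\begin{equation}\label{eq:shear}
\sigma_W(t)+\tfrac12\|W(t)-u_\ell\|^2\le\tfrac12\|W_0-u_\ell\|^2\exp(\ell^{a-1}t).
\end{equation}

For (i), take $W_0=u_0$ and $\ell=t^{1/(1-a)}$ with $t\le1$. Then $\sigma_W(t)\le\frac e2\,t^{(2a+1)/(1-a)}$, which is $o(t)$ as $t\to0$ because $a>0$. So every element of $\Sol(u_0,\E(u_0))$ has dissipation rate zero at any time at which its state is $u_0$, and the criterion holds at all such times. For each $t_0\ge0$, the solution that equals $u_0$ on $[0,t_0]$ and $V(\cdot-t_0)$ afterwards is therefore rate-admissible by Lemma~\ref{lem:layer}.

For (ii), let $a=0$. By~\eqref{eq:shear}, the set $\Sol(u_\ell,\E(u_\ell))$ contains only the stationary solution if $\ell>0$. Since $u_\ell\to u_0$ strongly as $\ell\to0$, a continuous selection would assign the stationary solution to $u_0$. This solution violates the criterion at $t=0$, because the defect of $V$ is $t/3$ for small $t$.
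\end{proof}

\section{Further conservation laws}\label{sec:further}

\subsection{Ideal magnetohydrodynamics}

We consider the system
\[
\partial_tv+(v\cdot\nabla)v-(B\cdot\nabla)B+\nabla p=0,\qquad\partial_tB+(v\cdot\nabla)B-(B\cdot\nabla)v=0,\qquad\diiv v=\diiv B=0
\]
on $\T^d$, for which energy-variational solutions were introduced in~\cite{EL}. Let $\HH=L^2_{\mathrm{div}}\times L^2_{\mathrm{div}}$ and $\E(U)=\frac12\|U\|^2$ for $U=(v,B)$. For $\Phi=(\varphi,\psi)\in\HH$ we set
\begin{align*}
\K(\Phi)&=2\|(\nabla\varphi)_\sym\|_{L^\infty}+2\|(\nabla\psi)_\skw\|_{L^\infty},\qquad\Y=\{\Phi\in\HH\mid\K(\Phi)<\infty\},\\
\langle A(U),\Phi\rangle&=-\int_{\T^d}(v\otimes v-B\otimes B):(\nabla\varphi)_\sym+(B\otimes v-v\otimes B):(\nabla\psi)_\skw\de x,
\end{align*}
where $(\nabla\psi)_{ij}=\partial_j\psi_i$.

\begin{theorem}
For all $U_0\in\HH$ and $E_0>\E(U_0)$, this system has exactly one rate-admissible solution. All assertions of Theorems~\ref{thm:existence}, \ref{thm:uniqueness} and~\ref{thm:discount} and of Proposition~\ref{prop:vanishing} hold.
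\end{theorem}

\begin{proof}
Assumption~\ref{A2} follows as in the proof of Theorem~\ref{thm:euler}, since $\|\nabla\psi\|_{L^2}^2=2\|(\nabla\psi)_\skw\|_{L^2}^2$ for divergence-free $\psi$. Write $\langle A(U),\Phi\rangle=b(U,U,\Phi)$, where $b$ is trilinear and symmetric in its first two arguments. Then
\[
|b(U,V,\Phi)|\le\tfrac12\K(\Phi)\|U\|\|V\|,
\]
which implies~\ref{A3}. Integration by parts gives $b(U,U,U)=0$ for smooth $U\in\HH$, and mollification extends this to $U\in\Y$. By polarization, $\langle A(U),\Phi\rangle=-2b(U,\Phi,U)$ for all $U,\Phi\in\Y$. Hence $\|A(U)\|\le\K(U)\|U\|$, and~\ref{A4} holds.
\end{proof}

\subsection{Hyperbolic systems with a uniformly convex entropy}

Finally, we return to the type of equation for which Dafermos formulated his criterion. Let $d,m\ge1$, and consider
\begin{equation}\label{eq:claw}
\partial_tU+\diiv F(U)=0\qquad\text{in }\T^d\times(0,\infty),
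\end{equation}
where $F=(F_1,\dots,F_d)\in\C^2(\R^m;\R^{m\times d})$ has bounded second derivatives. Assume that there are an entropy $\eta\in\C^2(\R^m;[0,\infty))$ with $\alpha\mathbb I\le D^2\eta\le\beta\mathbb I$ and entropy fluxes $q_j$ with $Dq_j=D\eta\,DF_j$. Choose $\kappa>0$ such that $u\mapsto F(u):M+\kappa\eta(u)$ is convex for all $M\in\R^{m\times d}$ with $|M|\le1$. We set $\HH=L^2(\T^d;\R^m)$, $\Y=W^{1,\infty}(\T^d;\R^m)$ and
\[
\E(U)=\int_{\T^d}\eta(U)\de x,\qquad\langle A(U),\Phi\rangle=-\int_{\T^d}F(U):\nabla\Phi\de x,\qquad\K(\Phi)=\kappa\|\nabla\Phi\|_{L^\infty}.
\]

\begin{theorem}
For all $U_0\in\HH$ and $E_0>\E(U_0)$, the system~\eqref{eq:claw} has a rate-admissible solution that is Lipschitz continuous in space at every positive time. If $\eta(u)=\frac12|u|^2$, which is an entropy whenever all $DF_j$ are symmetric, then the rate-admissible solution is unique and Theorem~\ref{thm:uniqueness} applies.
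\end{theorem}

\begin{proof}
We have $\E'(U)=D\eta(U)$, which gives~\ref{A1}. Assumption~\ref{A2} follows from the Arzel\`a--Ascoli theorem, and~\ref{A3} from the choice of $\kappa$ and the quadratic growth of $F$. If $\Phi=D\eta(U)\in\Y$, then $U$ is Lipschitz continuous with $\|\nabla U\|_{L^\infty}\le\alpha^{-1}\|\nabla\Phi\|_{L^\infty}$. Since $DF$ grows at most linearly, $A(U)=\sum_jDF_j(U)\partial_jU$ satisfies the bound in~\ref{A4}. Moreover, $\langle A(U),\Phi\rangle=\int_{\T^d}\diiv q(U)\de x=0$. The assertions now follow from Theorems~\ref{thm:existence} and~\ref{thm:uniqueness}.
\end{proof}

\end{document}
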